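# A finite hierarchy of reductions for multi-scale stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic mass-action networks in which each rate constant carries its own power of a small parameter. We solve the reduction problem on all time scales for weakly reversible networks whose exponents are compatible with an energy function. Irreversible reactions that use up a finite resource may be added. Although the state space is infinite, there are only finitely many time scales, and the slowest is given by the saturation exponent of a binomial ideal. We construct the reduced Markov chain of each scale and prove that these chains together approximate the law of the network in total variation, uniformly over all times. Neither ergodicity, tightness, complex balance nor non-interaction is assumed. We also determine the asymptotics of the stationary distributions, and exhibit a reversible network with incompatible exponents that has infinitely many time scales.

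## 1. Introduction

Reactions in a cell run at speeds that differ by many orders of magnitude. They often involve so few molecules that a continuous-time Markov chain (CTMC) is the appropriate model. One would like to replace such a stochastic reaction network (SRN) by a smaller model on each time scale. This raises three questions. Which time scales occur? What is the reduced model on each of them? Do the reduced models describe the network all the way to equilibrium?

Hoessly and Wiuf [8] answered the second question when there are two speeds, the fast reactions consume non-interacting species, and the chain is confined to a finite set. They named infinite state spaces and multiple scales as open directions, and showed that their reduced network can have the wrong long-term behavior. Other results concern special classes of networks [5, 9, 12], or require tightness and ergodicity to be verified for the network at hand [2, 10]. For finite Markov chains all three questions have classical answers [6, 7]. That theory does not reach infinite communicating classes. Even for a conservative network, it gives no bound on the number of time scales that is independent of the number of molecules.

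We answer the three questions under a condition on the reaction graph and the exponents. The generator has the form
$$Q^\epsilon=\sum_r\epsilon^{b_r}Q_r ,$$
where $Q_r$ is the mass-action generator of reaction $r$. Let $P^\epsilon(t;x)$ be the law at time $t$ of the chain started at $x$. Our main result, Theorem 4.2, gives an integer $\gamma^*$ and reduced CTMCs $Y_0,\dots,Y_{\gamma^*}$ such that, for every $x$,
$$\lim_{\epsilon\to0}\ \sup_{t\ge0}\Big\|P^\epsilon(t;x)-P_0(t;x)-\sum_{\gamma=1}^{\gamma^*}\big(P_\gamma(\epsilon^\gamma t;x)-P_\gamma(0;x)\big)\Big\|=0. \tag{1.1}$$
Here $P_\gamma$ is the law of the molecule counts predicted by $Y_\gamma$. The integer $\gamma^*$ and the reduced state spaces are found by a finite algebraic computation, which covers all initial states at once.

The time scales need not be visible among the rate constants. Consider
$$0\xrightarrow{\epsilon\kappa_1}A+U\xrightarrow{\kappa_2}0,\qquad 2A\xrightarrow{\epsilon\kappa_3}2A+2B\xrightarrow{\epsilon\kappa_4}2A+B\xrightarrow{\epsilon\kappa_5}2A,$$
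started without molecules. Eliminating the non-interacting species $U$ as in [8] gives a chain that never moves. However, two molecules of $A$ are occasionally present together. On the time scale $\epsilon^{-3}$ the count of $B$ follows the network
$$0\to2B\to B\to0,$$
with $\kappa_3,\kappa_4,\kappa_5$ multiplied by $\kappa_1^2/(2\kappa_2^2)$. It is this network that determines the limiting equilibrium.

In §2 we fix notation. In §3 we find the time scales and construct the reduced SRNs, and §4 contains the limit theorems. In §5 we give sufficient conditions, examples and a counterexample, and §6 discusses earlier work. The longer proofs are in Appendices A and B.

## 2. Preliminaries

### 2.1. Notation

Let $\mathbb N=\{0,1,\dots\}$ and $|x|=\sum_ix_i$ for $x\in\mathbb N^n$. Vectors are ordered componentwise, and $\|\cdot\|$ is the total variation norm. We often use Dickson's lemma: a subset of $\mathbb N^n$ has finitely many minimal elements, and each of its elements dominates one of them.

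### 2.2. Scaled SRNs

A reaction network on $n$ species is a finite set $\mathcal R$ of reactions $r\colon y_r\to y_r'$ between distinct complexes $y_r,y_r'\in\mathbb N^n$. It is *weakly reversible* if each reaction lies on a directed cycle of reactions. The mass-action intensities are
$$\lambda_r(x)=\kappa_r\frac{x!}{(x-y_r)!}\mathbf 1_{\{x\ge y_r\}},\qquad\kappa_r>0.$$
The proofs in the appendices only use that $\lambda_r$ lies between two positive multiples of this function.

An *edge* is a pair $e=(x,r)$ with $x\ge y_r$. It leads from $e^-=x$ to $e^+=x+y'_r-y_r$, and we put $\lambda(e)=\lambda_r(x)$.

Fix exponents $b_r\in\mathbb N$. For $\epsilon\in(0,1]$, let $X^\epsilon$ be the minimal CTMC on $\mathbb N^n$ with intensities $\epsilon^{b_r}\lambda_r$. Arbitrary rational exponents can be brought to this form by rescaling time and replacing $\epsilon$ by a root.

### 2.3. Invariant measures

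We use the following standard fact [14, Chapters 1 and 3].

**(F)** Suppose an irreducible rate matrix on a countable set, with exit rates $q(x)$, has a non-zero invariant measure $c$ with $\sum c(x)q(x)<\infty$. Then its jump chain is positive recurrent, the CTMC is non-explosive, and the invariant measure is unique up to a factor. If also $\sum c(x)=1$, then $c$ is the stationary distribution, and the law of the CTMC converges to $c$ in total variation.

## 3. Elimination of fast reactions

### 3.1. Energies and valleys

**Definition 3.1.** A set $\mathcal R_0\subseteq\mathcal R$ is *admissible*, with energy vector $a\in\mathbb N^n$, if the numbers
$$h_r=b_r+a\cdot y_r$$
have the following property. Every $r\in\mathcal R_0$ lies on a directed cycle of reactions $r'\in\mathcal R_0$ with $h_{r'}\le h_r$.

For instance, a reversible set is admissible if $b_{y\to y'}-b_{y'\to y}=a\cdot(y'-y)$. This is detailed balance for the exponents only, and the constants $\kappa_r$ remain arbitrary. Further cases are listed in §5.1.

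From now on we fix an admissible set $\mathcal R_0$, possibly empty, and its vector $a$. We put $\mathcal R_1=\mathcal R\setminus\mathcal R_0$.

The *energy* of a state $x$ is $a\cdot x$. The *height* of an edge $e=(x,r)$ is
$$H(e)=a\cdot x+b_r=a\cdot(x-y_r)+h_r.$$
Translating the cycle of Definition 3.1 by $x-y_r$ shows that every $\mathcal R_0$-edge $e$ lies on a closed path of $\mathcal R_0$-edges of height at most $H(e)$. In particular $H(e)\ge a\cdot e^+$, so $b'_r:=h_r-a\cdot y'_r\ge0$ for $r\in\mathcal R_0$.

For $j\in\mathbb N\cup\{\infty\}$, a *$j$-valley* is a connected component of $\mathbb N^n$ under the $\mathcal R_0$-edges of height less than $j$. It is strongly connected by these edges, and it may be infinite. Unless it is a singleton, all its states have energy less than $j$. The $\infty$-valleys are the communicating classes of $\mathcal R_0$, and we call them *classes*.

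We write $E(V)$ for the least energy in a valley $V$, and $G(V)$ for the set of *ground states*, where it is attained. A $j$-valley is *leaky* if an $\mathcal R_1$-edge of height less than $j$ starts in it.

**Definition 3.2.** Let $\gamma\in\mathbb N$. A state $x$ is *$\gamma$-stable* if its $(a\cdot x+\gamma)$-valley $V$ is not leaky and $x\in G(V)$. In that case $V$ is called a *$\gamma$-well*.

All ground states of a $\gamma$-well are $\gamma$-stable. Distinct $\gamma$-wells are disjoint, because intersecting valleys are nested. Every state is $0$-stable, and the $0$-wells are the singletons. A $(\gamma+1)$-stable state is $\gamma$-stable.

### 3.2. The time scales

In the ring $\mathbb Q[\xi_1,\dots,\xi_n,\theta]$, consider the ideal
$$I=\big\langle\,\theta^{b_r}\xi^{y_r}-\theta^{b'_r}\xi^{y'_r}\ (r\in\mathcal R_0),\quad\theta^{b_r}\xi^{y_r}\ (r\in\mathcal R_1)\,\big\rangle.$$
The ideals $I:\theta^\gamma=\{p\mid\theta^\gamma p\in I\}$ increase with $\gamma$. By Hilbert's basis theorem there is a least $\gamma^*\ge0$ from which on they are constant, the *saturation exponent*. Put
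$$J_0=\langle\theta\rangle,\qquad J_\gamma=(I:\theta^{\gamma-1})+\langle\theta\rangle\quad(\gamma\ge1).$$
These objects do not depend on the $\kappa_r$, and they can be computed with Gröbner bases.

**Theorem 3.3.**

1. *A polynomial $\sum_xp_x\xi^x$ lies in $J_\gamma$ if and only if $\sum_{x\in G(V)}p_x=0$ for every $\gamma$-well $V$. Thus $x$ is $\gamma$-stable if and only if $\xi^x\notin J_\gamma$. Two $\gamma$-stable states $x,x'$ lie in the same well if and only if $\xi^x-\xi^{x'}\in J_\gamma$.*
2. *Two states $x,x'$ of a non-leaky class are joined by a path of $\mathcal R_0$-edges of height at most $\max(a\cdot x,a\cdot x')+\gamma^*$. A leaky class contains no $(\gamma^*+1)$-stable state. Hence, for $\gamma>\gamma^*$, the ground sets of the $\gamma$-wells are exactly those of the non-leaky classes.*
3. *If $\gamma^*\ge1$, then $J_{\gamma^*}\ne J_{\gamma^*+1}$.*

*Proof.* Give $\xi_i$ degree $a_i$ and $\theta$ degree $1$, so that $I$ is homogeneous. The monomials of degree $j$ are $[x]_j=\theta^{j-a\cdot x}\xi^x$ with $a\cdot x\le j$. The degree $j$ part of $I$ is spanned by the differences $[e^-]_j-[e^+]_j$ for $\mathcal R_0$-edges of height at most $j$, and the monomials $[e^-]_j$ for $\mathcal R_1$-edges of height at most $j$.

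In degree $j$, the quotient by $I$ therefore has a basis indexed by the non-leaky $(j+1)$-valleys $V$ with $E(V)\le j$. The monomial $[x]_j$ maps to the valley of $x$, or to zero if that valley is leaky.

(1) The case $\gamma=0$ is clear. Let $\gamma\ge1$, and let $p=\sum p_x\xi^x$ be homogeneous of degree $E$. Then $p\in J_\gamma$ if and only if $\theta^{\gamma-1}p\in I+\langle\theta^\gamma\rangle$. In degree $E+\gamma-1$, the multiples of $\theta^\gamma$ span the valleys containing a state of energy less than $E$. The remaining basis elements that contain a state of energy $E$ are exactly the $\gamma$-wells $V$ with $E(V)=E$. This gives (1).

(2) Let $j=\max(a\cdot x,a\cdot x')$. As $x$ and $x'$ communicate, $\theta^k([x]_j-[x']_j)\in I$ for large $k$, and hence for $k=\gamma^*$. So they lie in the same $(j+\gamma^*+1)$-valley. If the class of $x$ is leaky, then $\theta^k\xi^x\in I$ for large $k$, and hence $\xi^x\in J_{\gamma^*+1}$.

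(3) Suppose the two ideals are equal. Then a homogeneous $p\in I:\theta^{\gamma^*}$ can be written as $p_1+\theta p_2$ with homogeneous $p_1\in I:\theta^{\gamma^*-1}$. Here $p_2\in I:\theta^{\gamma^*+1}=I:\theta^{\gamma^*}$ has lower degree than $p$. Induction on the degree gives $p\in I:\theta^{\gamma^*-1}$, contradicting the minimality of $\gamma^*$. ∎

### 3.3. Equilibrium inside a valley

The next theorem supplies the weights with which fast reactions are averaged. It is proved in Appendix A.

**Theorem 3.4.** *Let $\Gamma$ be a class and $E=E(\Gamma)$. The scaled SRN with reaction set $\mathcal R_0$ is non-explosive on $\Gamma$ and has a stationary distribution $\pi^\epsilon$ there. For each $k\in\mathbb N$ there is a constant $C$, independent of $\epsilon$, such that*
$$\pi^\epsilon(x)\le C\,\epsilon^{\min(a\cdot x-E,\;k)}e^{-|x|},\qquad x\in\Gamma. \tag{3.1}$$
*The limits $m(x)=\lim_{\epsilon\to0}\epsilon^{E-a\cdot x}\pi^\epsilon(x)$ exist and are positive. For every $j\in\mathbb N$ and every $j$-valley $U\subseteq\Gamma$ they satisfy*
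$$\sum_{H(e)=j,\ e^-\in U}m(e^-)\lambda(e)=\sum_{H(e)=j,\ e^+\in U}m(e^-)\lambda(e), \tag{3.2}$$
*where the sums run over $\mathcal R_0$-edges.*

*Conversely, let $V\subseteq\Gamma$ be an $l$-valley with $l\in\mathbb N$. Suppose a non-negative function on $V$ is $O(e^{-|x|})$ and satisfies (3.2) for all $j<l$ and all $j$-valleys $U\subseteq V$. Then it is a multiple of $m$.*

For a valley $V$, let $m_V=m/m(G(V))$, and let $\mu_V$ be the restriction of $m_V$ to $G(V)$. It is a probability distribution, and the theorem gives $\|\pi^\epsilon-\mu_\Gamma\|\to0$.

The equations (3.2) determine $m_V$ without reference to $\epsilon$. If the scaled network $\mathcal R_0$ is complex balanced at $(c_i\epsilon^{a_i})_i$, then $m(x)$ is proportional to $c^x/x!$ by [1].

### 3.4. The reduced SRNs

Fix $\gamma\in\mathbb N$. For a state $x$, let $\delta(x)$ be the largest $\delta\le\gamma$ such that $x$ is $\delta$-stable, and let $V(x)$ be its $\delta(x)$-well. The *exits* of $x$ are the edges, of $\mathcal R_0$ or of $\mathcal R_1$, that start in $V(x)$ and have height exactly $a\cdot x+\delta(x)$. For an exit $e$ put
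$$q_x(e)=m_{V(x)}(e^-)\lambda(e),\qquad q_x=\sum_eq_x(e).$$
The sum is finite by (3.1). If $x$ has no exits, it is $(\delta(x)+1)$-stable. So $q_x>0$ unless $x$ is $(\gamma+1)$-stable.

**Definition 3.5.** The *$\gamma$-chain* moves from $x$ to $e^+$ by choosing an exit $e$ with probability $q_x(e)/q_x$. Its holding time at $x$ is exponential with rate $q_x$ if $x$ is $\gamma$-stable (infinite if $q_x=0$), and zero otherwise.

A state is *$\gamma$-regular* if, for the $\gamma$-chain started there, the holding times almost surely have infinite sum. In that case the *reduced SRN* $Y_\gamma(t)$ is the $\gamma$-well occupied at time $t$, taken right-continuous, and we put
$$P_\gamma(t;x)=\mathbb E_x\,\mu_{Y_\gamma(t)}.$$

Thus $Y_\gamma$ is a CTMC on the $\gamma$-wells. Its reactions are exits followed by chains of fast exits, and the intensity from $V$ to $V'$ is
$$\tau_\gamma(V,V')=\sum q_{x_0}(e_0)\prod_{i=1}^l\frac{q_{x_i}(e_i)}{q_{x_i}}. \tag{3.3}$$
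Here $x_0\in G(V)$ is arbitrary and $x_{i+1}=e_i^+$. The sum is over the sequences of exits for which $x_1,\dots,x_l$ are not $\gamma$-stable and $x_{l+1}\in G(V')$.

**Proposition 3.6.** *Let $W$ be a $(\gamma+1)$-well. Its ground states are $\gamma$-regular. The $\gamma$-wells $V\subseteq W$ with $E(V)=E(W)$ form a closed, irreducible and positive recurrent set for $Y_\gamma$, with stationary distribution $V\mapsto\mu_W(V)$. Consequently $P_\gamma(t;x)\to\mu_W$ as $t\to\infty$, for $x\in G(W)$.*

The proof is in Appendix B.

## 4. Multi-scale SRNs

### 4.1. Approximation on one time scale

The first limit theorem holds for every network and every choice of admissible subset.

**Theorem 4.1.** *Let $x$ be $\gamma$-regular. Suppose $\epsilon\to0$ and $\epsilon^\gamma t_\epsilon\to t\in[0,\infty)$. If $\gamma\ge1$, suppose also that $\epsilon^{\gamma-1}t_\epsilon\to\infty$. Then*
$$\|P^\epsilon(t_\epsilon;x)-P_\gamma(t;x)\|\to0 .$$

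### 4.2. Approximation for all times

**Assumption 1.** No infinite path of edges contains infinitely many $\mathcal R_1$-edges.

The assumption is void if $\mathcal R$ itself is admissible. It also holds if the reactions of $\mathcal R_1$ use up a resource. By this we mean that some $g\in\mathbb N^n$ satisfies $g\cdot(y'_r-y_r)=0$ on $\mathcal R_0$ and $g\cdot(y'_r-y_r)<0$ on $\mathcal R_1$.

**Theorem 4.2.** *Suppose Assumption 1 holds. Then, for all positive $\kappa_r$ and all $x\in\mathbb N^n$:*

1. *$x$ is $\gamma$-regular for every $\gamma$, and $P_\gamma(t;x)\to P_{\gamma+1}(0;x)$ as $t\to\infty$.*
2. *$Y_\gamma$ has a transition between two distinct wells if and only if $J_\gamma\ne J_{\gamma+1}$. In particular it has none for $\gamma>\gamma^*$.*
3. *The uniform approximation (1.1) holds.*

Both theorems are proved in Appendix B. They identify $\gamma^*$ as the exact exponent of the relaxation time.

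**Corollary 4.3.** *Suppose $\mathcal R_0=\mathcal R$. For every $x$, with $\pi^\epsilon$ the stationary distribution on its class,*
$$\lim_{T\to\infty}\limsup_{\epsilon\to0}\|P^\epsilon(T\epsilon^{-\gamma^*};x)-\pi^\epsilon\|=0.$$
*If $\gamma^*\ge1$, no smaller real exponent has this property for all $x$.*

*Proof.* Let $\Gamma$ be the class of $x$. Then $P_{\gamma^*+1}(0;x)=\mu_\Gamma$ by Theorem 3.3(2), so the limit follows from Theorems 4.1 and 4.2(1).

By Theorem 3.3(3), some $\gamma^*$-well $V$ has a ground set different from that of its class $\Gamma$. Hence $\mu_V\ne\mu_\Gamma$. For $x\in G(V)$ and $\gamma^*-1<\gamma<\gamma^*$, Theorem 4.1 gives $P^\epsilon(T\epsilon^{-\gamma};x)\to\mu_V$. Smaller exponents fail as well, because the distance to $\pi^\epsilon$ is non-increasing in time. ∎

## 5. Examples and properties

### 5.1. Sufficient conditions for admissibility

A set of species is *non-interacting* if each complex contains at most one molecule from the set.

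**Proposition 5.1.** *A weakly reversible set $\mathcal R_0$ is admissible in each of the following cases.*

- *(a) For some non-interacting set $\mathcal U$, we have $b_r=0$ if $y_r$ contains a species of $\mathcal U$, and $b_r=1$ otherwise.*
- *(b) For every $j$, the set $\{r\in\mathcal R_0\mid b_r\le j\}$ is weakly reversible.*
- *(c) For every $\epsilon$, the scaled network $\mathcal R_0$ has a complex balanced equilibrium $c^\epsilon$, where $c_i^\epsilon$ is of order $\epsilon^{a_i}$ and $a\in\mathbb N^n$.*
- *(d) $\mathcal R_0$ is conservative and has deficiency zero. Here the exponents are arbitrary, but $\epsilon$ may have to be replaced by a root.*

*Proof.* In (a), let $a$ be the indicator of $\mathcal U$, so that all $h_r=1$. In (b), take $a=0$.

In (c), the fluxes $\kappa_r\epsilon^{b_r}(c^\epsilon)^{y_r}$ are of order $\epsilon^{h_r}$ and form a circulation on the reaction graph. A circulation is a sum of at most $|\mathcal R_0|$ cycle flows. So $r$ lies on a cycle on which each flux is at least $1/|\mathcal R_0|$ times that of $r$. For small $\epsilon$ this forces $h_{r'}\le h_r$ on the cycle.

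In (d), the matrix-tree theorem gives polynomials $K_y(\epsilon)>0$ such that $\kappa_r\epsilon^{b_r}K_{y_r}(\epsilon)$ is a circulation. Let $K_y$ be of order $\epsilon^{k_y}$. By deficiency zero, there is $a\in\mathbb Q^n$ such that $a\cdot y-k_y$ is constant on each linkage class. Adding a large positive rational conservation vector makes $a\ge0$, and passing to a root of $\epsilon$ makes it integral. The argument for (c) now applies. ∎

### 5.2. Examples

**Example 5.2.** The network in the introduction falls under (a) with $\mathcal U=\{U\}$. In coordinates $(x_A,x_B,x_U)$, the $3$-well of $(0,l,0)$ is $V=\{(i,l,i)\mid i=0,1,2\}$. By (3.2), the weights $m_V$ of its states are $1$, $\kappa_1/\kappa_2$ and $\kappa_1^2/(4\kappa_2^2)$. The exits that change $x_B$ start at $(2,l,2)$, where $x_A(x_A-1)=2$. This gives the stated reduction.

**Example 5.3.** Consider the Michaelis–Menten mechanism $S+E\rightleftharpoons C\to P+E$, and let $\mathcal R_0$ be the reversible pair. By (d), Theorem 4.2 applies for all exponents, with $x_S+x_C$ as the resource. Let catalysis have exponent $\beta\ge1$, and let unbinding have exponent $0$.

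If binding has exponent $1$, then $I=\langle\theta\xi_S\xi_E-\xi_C,\theta^\beta\xi_C\rangle$. We get $J_1=\langle\theta,\xi_C\rangle$ and $\gamma^*=\beta+1$. This is the quasi-steady state reduction, in which $C$ is eliminated.

If binding has exponent $0$, then $J_1=\langle\theta,\xi_S\xi_E-\xi_C\rangle$ and $\gamma^*=\beta$. This is the partial equilibrium reduction.

In the same way, Theorem 4.2 covers the two-substrate, allosteric activation and mechanism-based inhibitor networks of [8, §5.1], with arbitrary exponents.

**Example 5.4.** Consider
$$0\rightleftharpoons U_0,\qquad 2U_{i-1}\rightleftharpoons U_i\quad(1\le i\le k),\qquad A+U_k\rightleftharpoons B+U_k.$$
Give $0\to U_0$ exponent $1$ and all other reactions exponent $0$. The network is admissible with energy $2^i$ for $U_i$ and energy $0$ for $A$ and $B$. Every path from a single $A$ to a single $B$ reaches energy $2^k$. By Theorem 3.3(2), $\gamma^*\ge2^k$, although there are only two speeds.

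### 5.3. A network with infinitely many time scales

Admissibility cannot be replaced by reversibility. Consider the conservative network
$$A+B\rightleftharpoons C,\qquad A+C\rightleftharpoons3A,\qquad B+C\rightleftharpoons3B$$
with all $\kappa_r=1$. Give the three forward reactions the exponents $0,1,1$, and each backward reaction the exponent $2$.

**Proposition 5.5.** *Let $M\ge5$ be odd and start at $(M,0,0)$. With probability tending to one, $x_A>x_B$ up to time $\epsilon^{-(M-1)/2}$. The stationary probability of $\{x_A>x_B\}$ is $1/2$. Hence no single exponent bounds the relaxation time from all initial states.*

*Proof.* The difference $\Delta=x_A-x_B$ is odd and changes by at most $2$ in each reaction. In a state with $\Delta>0$ other than $(M,0,0)$, one reaction fires next with probability $1-O(\epsilon)$. It is $A+B\to C$ if $x_B>0$, and $A+C\to3A$ otherwise. These reactions do not lower $\Delta$, and following them leads to $(M,0,0)$ within $M$ steps.

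An excursion from $(M,0,0)$ that reaches $\Delta<0$ must therefore deviate from them at least $(M-1)/2$ times after its first step. By the strong Markov property this has probability $O(\epsilon^{(M-1)/2})$. Excursions begin at rate $O(\epsilon^2)$, which proves the first claim.

The class contains $(1,0,\frac{M-1}2)$. Firing $C\to A+B$, then $B+C\to3B$, and then $A+B\to C$ twice leads to $(0,1,\frac{M-1}2)$. So the class, and with it the stationary distribution, is symmetric in $A$ and $B$. ∎

## 6. Relation to previous work and discussion

Formula (3.3) extends the sum over walks of Hoessly and Wiuf [8]. Their reduced SRN is obtained with $\mathcal R_0=\emptyset$, $a=0$ and $\gamma=1$, and their Assumption 2 implies regularity. Hoessly, Wiuf and Xia [9] studied case (a) of Proposition 5.1 for complex balanced networks. They showed that the stationary distribution, conditioned on the absence of $\mathcal U$, is stationary for the reduced SRN. Their proof needs an extra condition on closed walks, which they conjectured to be unnecessary. Proposition 3.6 with $\gamma=1$ confirms this for mass-action kinetics.

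Hierarchies of valleys go back to Freidlin and Wentzell [7], and approximations of the form (1.1) for finite chains to Coderch, Willsky, Sastry and Castañon [6]. See also [3, 11]. These results cannot simply be applied to a truncation, because on a slow time scale the fast reactions leave every finite subset of an infinite well. Our identification of limits through occupation times follows the averaging method used in [2, 10]. The correspondence between reversible moves and binomial ideals is classical [13].

For fixed $\epsilon$, the existence of $\pi^\epsilon$ in Theorem 3.4 is the positive recurrence conjecture for weakly reversible networks. It was recently proved by Cappelletti and Cuniberti [4] and by Peng, Deng, Zou and Li [16], the latter with sharper tails than (3.1). Their constants depend on the rates, whereas we need the exact power of $\epsilon$. Appendix A therefore gives a separate proof, which compares stationary fluxes and uses no Lyapunov function. It shares three ingredients with [4, 16]: weighted counts of the molecules left unused by a cycle, minimal path heights, and Dickson's lemma. Lemma A.1 plays the role of the affine approximation lemma that those papers adapt from [15].

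Our results have three limitations. They give no error rate comparable to the $O(\epsilon)$ bound of [8]. The initial state is fixed as $\epsilon\to0$. Species whose abundance diverges with $1/\epsilon$, as in [5, 10, 12], are not treated.

## Appendix A. Proof of Theorem 3.4

We prove (3.1) by contradiction along a sequence, whose index is suppressed. Limits are taken along a fixed free ultrafilter, and "eventually" means on a set belonging to it. Given a sequence $N\to\infty$, the *exponent* of a non-negative sequence $c$ is
$$\langle c\rangle=\lim\frac{\log c}{\log N}\in[-\infty,\infty].$$

### A.1. Choosing a tilt

Write $\mathbf 1_A$ for the indicator vector of $A\subseteq\{1,\dots,n\}$, and $\mathbf 1$ for the vector of ones. Put $|x_A|=\mathbf 1_A\cdot x$.

**Lemma A.1.** *Let $\omega$ be a sequence of non-zero, finitely supported measures on $\mathbb N^n$, and put $M(w)=\log\sum_x\omega(x)N^{w\cdot x/2}$. Suppose that for all $t\ge1$ and $\tau>0$, eventually*
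$$M(\mathbf 1)\ge N^{1-\tau},\qquad M(t\mathbf 1)\le N^{t+\tau}.$$
*Then there is a fixed $w\in[0,1]^n$ with the following properties. Eventually $M(w)\ge N^{1/2}$, and the distributions $\nu(x)=\omega(x)N^{w\cdot x/2}e^{-M(w)}$ satisfy*
$$\Big\langle\sum_{x\notin B_\tau}\nu(x)(1+|x|)^p\Big\rangle=-\infty\qquad\text{for all }\tau,p>0, \tag{A.1}$$
*where $B_\tau=\{x\mid N^{w_i-\tau}\le1+x_i\le N^{w_i+\tau}\text{ for all }i\}$.*

*Proof.* The function $M$ is non-decreasing. We construct triples $(u,A,t)$, where $A$ is the set of undecided coordinates and the vector $u$ vanishes on $A$. Start with $(0,\{1,\dots,n\},1)$. If $t=0$, stop and put $w=u$. Otherwise choose a minimal set $K\subseteq A$ for which there is $\delta\in(0,t)$ with
$$M(u+t\mathbf 1_A)-M(u+t\mathbf 1_K)\le N^{t-\delta}\quad\text{eventually}. \tag{A.2}$$
Such a set exists, since $K=A$ qualifies. The next triple is $u_+=u+t\mathbf 1_K$, $A_+=A\setminus K$ and
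$$t_+=\sup\{s\in(0,t]\mid M(u_++s\mathbf 1_{A_+})-M(u_+)>N^s\text{ eventually}\},$$
with $\sup\emptyset=0$.

By (A.2), $t_+\le t-\delta$. If $t_+>0$, the empty set does not satisfy (A.2) in the next round. Hence the construction stops. In every round, $u+t\mathbf 1_K\le w\le u+t\mathbf 1_A$. The first round gives $M(w)\ge M(\mathbf 1)-N^{1-\delta}\ge N^{1/2}$.

*Upper bounds.* Consider any triple, including the last, and let $\tau>0$. There is $t'>t$ such that eventually
$$M(u+t'\mathbf 1_A)-M(u+t\mathbf 1_A)\le N^{t+\tau}.$$
For the first triple this follows from the hypothesis, and for the others from the definition of $t_+$. Moreover $M(u+t\mathbf 1_A)-M(w)\le N^t$, by (A.2), or trivially if $t=0$. Therefore
$$\sum_x\nu(x)N^{(t'-t)|x_A|/2}\le\exp(2N^{t+\tau}).$$
By Markov's inequality, eventually
$$\nu(|x_A|\ge j)\le e^{-j}\quad\text{for all }j\ge N^{t+\tau}. \tag{A.3}$$
Each coordinate $i$ belongs to $A$ in a triple with $t=w_i$. This gives the upper bounds in $B_\tau$.

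*Lower bounds.* These are trivial if $w_i=0$. Otherwise $i\in K$ in a round with $t=w_i$. For $0<\tau\le\delta/2$, let
$$S=\{x\mid x_i\le N^{t-\tau},\ |x_{A_+}|\le N^{t-\tau}\}.$$
On $S$ we have $w\cdot x\le(u+t\mathbf 1_{K\setminus\{i\}})\cdot x+2N^{t-\tau}$. By the minimality of $K$, eventually
$$M(u+t\mathbf 1_A)-M(u+t\mathbf 1_{K\setminus\{i\}})>N^{t-\tau/2}.$$
Together with (A.2) and $M(w)\ge M(u+t\mathbf 1_K)$, this gives
$$\log\nu(S)\le N^{t-\tau}\log N+N^{t-\delta}-N^{t-\tau/2}.$$
So $\langle\nu(S)\rangle=-\infty$. By (A.3) for the next triple, $\nu(|x_{A_+}|>N^{t-\tau})$ also has exponent $-\infty$. Hence so does $\nu(x_i\le N^{t-\tau})$.

Finally, (A.3) for the first triple controls the factor $(1+|x|)^p$. ∎

### A.2. Comparing fluxes

Let $\mathcal C$ be a finite set and $v\in\mathbb R^n$. For $u=(c,x)\in\mathcal C\times\mathbb N^n$, write $u+z=(c,x+z)$ and $v\cdot u=v\cdot x$.

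Consider finitely many *rules* $(c,y)\to(c',y')$, each with an integer *level* and a real number $\eta$. Assume that every rule lies on a directed cycle of rules whose levels and numbers $\eta$ do not exceed its own. A *step* $e$ is the translate of a rule by some $z\in\mathbb N^n$. It leads from $e^-=(c,y+z)$ to $e^+=(c',y'+z)$ and has the level of the rule. Put $\Phi(e)=v\cdot z+\eta$.

Let $\nu$ be a sequence of finitely supported distributions on $\mathcal C\times\mathbb N^n$. Define
$$d(u)=\langle\nu(u+\mathbb N^n)\rangle\in[-\infty,0],\qquad\psi(u)=\tfrac12v\cdot u+d(u).$$
The function $d$ is non-increasing in $x$. So for real $\alpha$ the set $\{d<\alpha\}$ is, by Dickson's lemma, a finite union of sets $u+\mathbb N^n$ with $d(u)<\alpha$. Hence
$$\langle\nu(d<\alpha)\rangle<\alpha. \tag{A.4}$$

**Lemma A.2.** *Let $\varphi(e)\ge0$ be sequences that vanish when $\nu(e^-)=0$. Assume:*

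- *(i) For every set $S$ of steps of one rule, $\langle\sum_{e\in S}\varphi(e)\rangle=v\cdot y-\eta+\langle\sum_{e\in S}\nu(e^-)\rangle$.*
- *(ii) For every level $i$ such that $\psi$ is constant along all steps of lower level, the sum*
$$\sum_{e\text{ of level }i}\varphi(e)N^{-v\cdot e^-/2}\big(N^{\psi(e^-)}-N^{\psi(e^+)}\big) \tag{A.5}$$
*is bounded above by a non-negative sequence of exponent $-\infty$.*

*Then $\psi$ is constant along all steps.*

*Proof.* Call a step *uneven* if $\psi(e^-)\ne\psi(e^+)$, and suppose $i$ is the least level of an uneven step. Only uneven steps contribute to (A.5). Write their contribution as $\Sigma^--\Sigma^+$, where $\Sigma^\pm$ collects the terms with $N^{\psi(e^\pm)}$.

By Dickson's lemma, every uneven step of level $i$ is a translate of one of finitely many uneven steps $e$ of that level. By (i) and the monotonicity of $d$, the translates of such an $e$ contribute to $\Sigma^+$ with exponent at most
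$$v\cdot y-\eta+d(e^-)+\tfrac12v\cdot(y'-y)+d(e^+)=\psi(e^-)+\psi(e^+)-\Phi(e).$$
Choose the step $e$ that maximizes this quantity. It then bounds $\langle\Sigma^+\rangle$.

Translate the cycle of the rule of $e$ so that it passes through $e$. As $\psi$ is not constant on this cycle, one of its steps $e_*$ leads from a point where $\psi$ is maximal on the cycle to a point where it is smaller. This step is uneven, so its level is $i$. Moreover $\psi(e_*^-)$ is finite and $\Phi(e_*)\le\Phi(e)$.

Every translate $e_*+z$ with $d(e_*^-+z)=d(e_*^-)$ is also uneven, since $d(e_*^++z)\le d(e_*^+)$. By (A.4), the $\nu$-mass of the sources of these translates has exponent $d(e_*^-)$. Hence (i) gives
$$\langle\Sigma^-\rangle\ge2\psi(e_*^-)-\Phi(e_*)>\psi(e^-)+\psi(e^+)-\Phi(e)\ge\langle\Sigma^+\rangle.$$
This contradicts (ii). ∎

### A.3. The uniform bound

For the rest of this appendix the network is $\mathcal R_0$, and $\gamma^*$ denotes its saturation exponent. Fix $x_0\in G(\Gamma)$ and an integer $k\ge1$, and put $D=\gamma^*+k$.

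For $x\in\Gamma$, let $f(x)$ be the least $j\ge E+D$ such that a path of edges of height at most $j$ joins $x$ to $x_0$. By Theorem 3.3(2),
$$a\cdot x\le f(x)\le\max(E+D,\ a\cdot x+\gamma^*). \tag{A.6}$$
So $c(x)=f(x)-a\cdot x$ lies in $\{0,\dots,D\}$, and it equals $D$ exactly on $G(\Gamma)$. Since $f(e^\pm)\le\max(H(e),f(e^\mp))$, we also have
$$f(e^-)\ne f(e^+)\ \Longrightarrow\ H(e)\ge\max(f(e^-),f(e^+)). \tag{A.7}$$

Let $R\ge\max(1/\epsilon,|x_0|)$. Restrict the chain to $\{x\in\Gamma\mid|x|\le R\}$ by redirecting all jumps out of this set to $x_0$. Let $\pi$ be a stationary distribution of this finite chain, and let $\beta$ be the stationary flux of redirected jumps. For every function $g\ge0$ on $\Gamma$, stationarity gives
$$\sum_{e=(x,r)}\pi(x)\epsilon^{b_r}\lambda(e)\big(g(e^-)-g(e^+)\big)\le\beta g(x_0). \tag{A.8}$$
Put
$$\omega(x)=\pi(x)\,\epsilon^{E-a\cdot x+(f(x)-E-D)/2}.$$
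By (A.6), $\omega(x)\ge\pi(x)\epsilon^{-\min(a\cdot x-E,\,k)}\ge\pi(x)$.

**Lemma A.3.** *The sum $\sum_x\omega(x)e^{|x|}$ is bounded uniformly in $\epsilon$ and $R$.*

*Proof.* Suppose it tends to infinity along a sequence of pairs $(\epsilon,R)$. Put
$$\Lambda(t)=\log\sum_x\omega(x)e^{t|x|/2}.$$
This function grows at most linearly in $t$, and $\Lambda(2)\to\infty$. So the equation $\Lambda(t)=e^t$ eventually has a largest solution $\ell\ge2$. It satisfies $\ell\to\infty$, and $\Lambda(t)\le e^t$ for $t\ge\ell$.

There is a constant $C$ such that redirected jumps start from states with $|x|\ge R-C$ and have total intensity at most $CR^C$. Since $\pi\le\omega$,
$$\beta\le CR^C\min\big(1,\exp(e^\ell-\ell(R-C)/2)\big).$$
Use $1/\epsilon\le R$, and distinguish the cases $R-C\le e^\ell$ and $R-C>e^\ell$. This gives
$$\epsilon^{-p}\beta\le e^{O(\ell)}\quad\text{for every fixed }p. \tag{A.9}$$
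Let $L=\log(1/\epsilon)$ and $s=\lim L/\ell\in[0,\infty]$.

**Case 1: $s<\infty$.** Define $N$ by $\log N=\ell+|a|\,|L-s\ell|$, so that $\log N/\ell\to1$. Put $\omega'(x)=\pi(x)N^{sa\cdot x/2}$.

Uniformly in $x$, we have $\omega(x)=\pi(x)e^{La\cdot x/2+O(\ell)}$. For fixed $t\ge1$,
$$La\cdot x+\ell|x|\le(sa\cdot x+t|x|)\log N\le La\cdot x+\ell_t|x|,$$
where $\ell_t=t\log N+|a|\,|s\log N-L|$. Here $\ell_t\ge\ell$ and $\ell_t/\ell\to t$. Hence $\omega'$ satisfies the hypotheses of Lemma A.1. We obtain $w$ and distributions
$$\nu(x)=\pi(x)N^{v\cdot x/2}/Z,\qquad v=w+sa,\qquad Z\ge\exp(N^{1/2}).$$

Apply Lemma A.2 with $\mathcal C$ a single point. The rules are the reactions, all of level $0$, with $\eta=sh_r$. Put $\varphi(e)=\nu(e^-)\epsilon^{b_r}\lambda(e)$.

For $x\ge y_r$, the intensity $\lambda_r(x)$ is within constant factors of $\prod_i(1+x_i)^{y_{r,i}}$. On $B_\tau$ this product is $N^{w\cdot y_r+O(\tau)}$. Since $w\cdot y_r-sb_r=v\cdot y_r-sh_r$, condition (i) follows from (A.1). Condition (ii) follows from (A.8) with $g=N^\psi/Z$, together with (A.9).

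So $\psi$ is constant on $\Gamma$. Every $x\in\Gamma$ with $d(x)=0$ therefore satisfies $v\cdot x\le v\cdot x_0$. By (A.4), these states eventually carry at least half of $\nu$. Thus $Z\le2N^{v\cdot x_0/2}$, a contradiction.

**Case 2: $s=\infty$.** Put $N=e^\ell$, so that $\langle\epsilon\rangle=-\infty$. Lemma A.1 applied to $\omega$ gives $w$ and distributions
$$\nu(x)=\omega(x)N^{w\cdot x/2}/Z,\qquad Z\ge\exp(N^{1/2}).$$
Let $D'=D+\max_ra\cdot y_r$ and $\mathcal C=\{0,\dots,D'\}$. Regard $\nu$ as a measure on $\mathcal C\times\mathbb N^n$ through the map $x\mapsto(c(x),x)$.

Take $v=w$. For each reaction $r$ and each integer $j$ with $h_r\le j\le D'$, introduce the rule
$$(j-a\cdot y_r,\ y_r)\to(j-a\cdot y'_r,\ y'_r)$$
with level $h_r-j\le0$ and $\eta=0$. Admissibility provides the required cycles, with $j$ held fixed.

Steps preserve $c+a\cdot x$. For $c\le D$, an edge $e$ from $x$ lifts to a step from $(c,x)$ exactly if $H(e)\le c+a\cdot x$. The level of that step is $H(e)-c-a\cdot x$. With $\varphi(e)=\nu(e^-)\lambda(e)$, condition (i) again follows from (A.1).

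To verify (ii) at a level $i\le0$, use (A.8) with
$$g(x)=\epsilon^{-i-(f(x)+D-E)/2}\,N^{\psi(c(x),x)}/Z.$$
An edge $e$ from $x$ to $x'$ contributes
$$\nu(x)\lambda(e)N^{-w\cdot x/2}\Big(\epsilon^{H(e)-f(x)-i}N^{\psi(c(x),x)}-\epsilon^{H(e)-\frac{f(x)+f(x')}2-i}N^{\psi(c(x'),x')}\Big).$$

- If $H(e)<f(x)+i$, then $f(x')=f(x)$ by (A.7). The edge lifts to a step from $(c(x),x)$ to $(c(x'),x')$ of level below $i$, so the two terms cancel.
- If $H(e)=f(x)+i$, the positive term is the one in (A.5). So is the negative term, provided $f(x')=f(x)$.
- By (A.7), every other negative term carries a factor at most $\epsilon^{1/2}$. Since $\psi(c,x')\le w\cdot x'/2$, these terms sum in absolute value to at most $\epsilon^{1/2}N^{O(1)}$, by (A.1).

Discarding the other positive terms, and subtracting the missing negative terms of (A.5), only lowers the sum. By (A.9), $\langle\beta g(x_0)\rangle=-\infty$. This proves (ii), so $\psi$ is constant along all steps.

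Let $x\in\Gamma$ satisfy $d(c(x),x)=0$. Take a path from $x$ to $x_0$ with heights at most $f(x)$, and lift it one edge at a time, starting from $(c(x),x)$. At each point reached, $\psi$ is finite. Its first coordinate is therefore at most $D$, and the next edge can be lifted.

The lift ends at $(f(x)-E,x_0)$. This forces $f(x)-E=D$, and
$$w\cdot x=w\cdot x_0+2d(D,x_0)\le w\cdot x_0 .$$
By (A.4), such states $x$ eventually carry at least half of $\nu$. In view of (A.1) this forces $w=0$, and then $d(D,x_0)=0$. But $c(x)=D$ only on $G(\Gamma)$, where $\omega=\pi$. So $\nu(c=D)\le1/Z$, which gives $d(D,x_0)=-\infty$, a contradiction. ∎

Now fix $\epsilon$ and let $R\to\infty$. By Lemma A.3, $\beta\to0$, and a subsequence of the measures $\pi$ converges to an invariant probability measure $\pi^\epsilon$ that satisfies (3.1). Its total flux is finite. By (F), the chain is non-explosive and $\pi^\epsilon$ is its unique stationary distribution. In particular $\pi^\epsilon$ does not depend on $k$.

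### A.4. The limit

We first show, by induction on $l$, that on an $l$-valley a solution as in the last part of Theorem 3.4 is zero or everywhere positive, and that any two positive solutions are proportional. This is clear for $0$-valleys, which are singletons.

Let $m'$ be a solution on a $(j+1)$-valley $W$. Suppose $m'$ is positive on a $j$-valley $U\subseteq W$, and an edge of height $j$ leads from $U$ to $U'$. Then (3.2) for $U'$ shows that $m'$ is non-zero on $U'$, hence positive there. By strong connectivity, $m'$ is positive on $W$.

A second positive solution equals $c_Um'$ on each $U$. Let $F(U,U')$ be the sum of $m'(e^-)\lambda(e)$ over the edges of height $j$ from $U$ to $U'$. By (3.2), both $(c_U)$ and the constant $1$ are invariant measures with finite flux for the irreducible rates $F$. By (F), $c_U$ is constant. This completes the induction.

By (3.1), every sequence $\epsilon\to0$ has a subsequence along which $\epsilon^{E-a\cdot x}\pi^\epsilon(x)$ converges for all $x$. The limit $m$ is $O(e^{-|x|})$ on each set of bounded energy, and $m(G(\Gamma))=1$.

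For a $j$-valley $U$, the stationary fluxes into and out of $U$ are equal, and only edges of height at least $j$ cross its boundary. Multiply this identity by $\epsilon^{E-j}$. By (3.1) with $k\ge j+1-E$, the edges of height above $j$ contribute $O(\epsilon)$. Dominated convergence then gives (3.2).

The valleys containing $x_0$ exhaust $\Gamma$. So $m$ is positive and does not depend on the subsequence. This proves Theorem 3.4. ∎

## Appendix B. Proofs of the limit theorems

### B.1. Structure of the reduced chains

Define the *$\infty$-chain* as in §3.4, but without the restriction $\delta\le\gamma$ and without holding times. States that are $\delta$-stable for all $\delta$ are absorbing. At a state that is not $(\gamma+1)$-stable, the $\gamma$-chain, the $(\gamma+1)$-chain and the $\infty$-chain have the same transition probabilities.

For $j$-valleys $U,U'$ in a $(j+1)$-valley $W$, let $F(U,U')$ be the sum of $m(e^-)\lambda(e)$ over the $\mathcal R_0$-edges of height $j$ from $U$ to $U'$. Put $F(U)=\sum_{U'}F(U,U')$.

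The matrix $F$ is irreducible. It has finite total sum by (3.1), and each row sum equals the corresponding column sum by (3.2). So the *valley chain*, with transition probabilities $F(U,U')/F(U)$, is positive recurrent with invariant measure $F(U)$. If $F=0$, then $W$ is a single $j$-valley, and we let the valley chain stay there.

**Lemma B.1.** *Start the $\infty$-chain in a $j$-valley $V$, where $j\in\mathbb N$. If $V$ is leaky, the chain almost surely takes an $\mathcal R_1$-exit. Otherwise it almost surely reaches $G(V)$, without leaving $V$ or taking an $\mathcal R_1$-exit.*

*Proof.* The $0$-valleys are non-leaky singletons. Assume the claim for $j$, and let $W$ be a $(j+1)$-valley. We may assume that $W$ is leaky or is not a singleton. Then all its states have energy at most $j$.

After entering a leaky $j$-valley $U\subseteq W$, the chain takes an $\mathcal R_1$-exit. After entering a non-leaky one, it reaches some $x\in G(U)$, which is $(j-E(U))$-stable. If $W$ is not leaky and $E(U)=E(W)$, we are done.

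In all other cases $x$ is not $(j+1-E(U))$-stable, so its exits are the edges of height $j$ that start in $U$. If some of them belong to $\mathcal R_1$, one of those is taken with a positive probability that depends only on $U$. Given that none is taken, the next $j$-valley is chosen as in the valley chain. That chain visits every $U\subseteq W$ infinitely often, and the claim for $W$ follows. ∎

*Proof of Proposition 3.6.* Put $j=E(W)+\gamma$. No state of $W\setminus G(W)$ is $\gamma$-stable. On these states the $\gamma$-chain moves as the $\infty$-chain and takes no time.

By Lemma B.1 and its proof, the successive $j$-valleys visited by the $\gamma$-chain follow the valley chain of $W$. Time is spent only in those $V$ with $E(V)=E(W)$, where the holding rate is $F(V)/m(G(V))$. The valley chain watched on these wells is irreducible and has invariant measure $F(V)$. Hence $m(G(V))$ is an invariant measure for $Y_\gamma$ with finite mass and finite flux. The claims follow from (F) and the identity $\mu_W=\sum_V\mu_W(V)\mu_V$. ∎

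**Lemma B.2.** *Under Assumption 1, the $\gamma$-chain almost surely reaches a $(\gamma+1)$-stable state.*

*Proof.* It suffices to show that the $\infty$-chain is absorbed. Suppose $x$ is $\delta$-stable but not $(\delta+1)$-stable. Apply Lemma B.1 to its $(a\cdot x+\delta+1)$-valley. Almost surely the chain takes an $\mathcal R_1$-exit or reaches a state of energy less than $a\cdot x$.

A run that is never absorbed consists of infinitely many such episodes. Since wells are strongly connected, its exits lie, in order, on a path of edges. By Assumption 1, only finitely many episodes end with an $\mathcal R_1$-exit. All later ones lower the energy, which is impossible. ∎

### B.2. Leaving a well

**Lemma B.3.** *Let $x_0$ be a ground state of a $\delta$-well $V$, and let $l=a\cdot x_0+\delta$. For the edges $e$ of height $l$ that start in $V$, put $q(e)=m_V(e^-)\lambda(e)$, and let $q$ be their sum. Start $X^\epsilon$ at $x_0$, and let $\sigma$ be the first time at which an edge of height at least $l$ fires. Then, for small $\epsilon$,*
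$$\sup_{t\ge0}\mathbb P(X^\epsilon(t)=x,\ t<\sigma)\le C\epsilon^{a\cdot(x-x_0)}e^{-|x|},\qquad x\in V. \tag{B.1}$$
*Moreover, for every $s\ge0$ and every such edge $e$,*
$$\mathbb P(\epsilon^\delta\sigma>s)\to e^{-qs},\qquad\mathbb P(\epsilon^\delta\sigma\le s,\ e\text{ fires at }\sigma)\to q(e)\int_0^se^{-qu}\,du .$$

*Proof.* Before $\sigma$, the process stays in $V$ and is a killed version of the $\mathcal R_0$-chain. By stationarity, the left side of (B.1) is at most $\pi^\epsilon(x)/\pi^\epsilon(x_0)$. The energy is bounded on $V$, so (B.1) follows from Theorem 3.4.

For $x\in V$ put
$$o_\epsilon(x,s)=\epsilon^{l-a\cdot x}\,\mathbb E\int_0^{\sigma\wedge s\epsilon^{-\delta}}\mathbf 1_{\{X^\epsilon(t)=x\}}\,dt .$$
By (B.1), this is Lipschitz in $s$ with constant $Ce^{-|x|}$. Along a subsequence of any given sequence, it converges for all $x$ and $s$ to a limit $o(x,s)$. The expected number of firings of an edge $e$ up to and including time $\sigma\wedge s\epsilon^{-\delta}$ is
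$$\epsilon^{H(e)-l}\lambda(e)\,o_\epsilon(e^-,s). \tag{B.2}$$

Let $j<l$, and let $U\subseteq V$ be a $j$-valley. The numbers of entries into $U$ and departures from $U$ differ by at most one. Take expectations and multiply by $\epsilon^{l-j}$. The edges of height above $j$, which include all $\mathcal R_1$-edges from $V$, contribute $O(\epsilon)$. So $o(\cdot,s)$ satisfies (3.2), and Theorem 3.4 gives $o(x,s)=\alpha(s)m_V(x)$ for some $\alpha(s)$.

Summing $\epsilon^{a\cdot(x-x_0)}o_\epsilon(x,s)$ over $x$ gives
$$\alpha(s)=\lim\int_0^s\mathbb P(\epsilon^\delta\sigma>u)\,du .$$
By (B.2), the probability that $\epsilon^\delta\sigma\le s$ and a given edge $e$ of height $l$ fires at $\sigma$ tends to $q(e)\alpha(s)$. The higher edges have total probability $O(\epsilon)$. Hence $\mathbb P(\epsilon^\delta\sigma\le s)\to q\alpha(s)$, and
$$\alpha(s)=\int_0^s(1-q\alpha(u))\,du.$$
So $\alpha(s)=\int_0^se^{-qu}du$, whatever the subsequence. ∎

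### B.3. Proof of Theorem 4.1

Cut the path of $X^\epsilon$ into *stages*. A stage that begins at a state $y$ ends when an edge of height at least $a\cdot y+\delta(y)$ fires. By Lemma B.3 and the strong Markov property, for each $k$ the initial states and durations of the first $k$ stages converge in law to those of the $\gamma$-chain, once the durations are multiplied by $\epsilon^\gamma$. Stages with $\delta(y)<\gamma$ have duration $O(\epsilon^{1-\gamma})$ in probability.

Since $P_\gamma(t;x)$ is a probability distribution, it suffices to prove
$$\liminf\mathbb P_x(X^\epsilon(t_\epsilon)=z)\ge\mathbb P_x(Y_\gamma(t)=V)\,\mu_V(z) \tag{B.3}$$
for every $\gamma$-well $V$ and every $z\in G(V)$. We use induction on $\gamma$.

For $\gamma=0$, the stages are the holding intervals of $X^\epsilon$ and the wells are singletons. Then (B.3) follows from regularity, since $Y_0$ almost surely does not jump at $t$.

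Let $\gamma\ge1$ and $\eta>0$. For $T>0$, put $u_\epsilon=t_\epsilon-T\epsilon^{1-\gamma}$. Then $\epsilon^\gamma u_\epsilon\to t$ and $\epsilon^{\gamma-1}u_\epsilon\to\infty$.

Let $\Omega_k$ be the event that $u_\epsilon$ falls in one of the first $k$ stages, and that this stage began at a state $y\in G(V)$ with $|y|\le k$. By regularity there is $k$, independent of $T$, such that
$$\liminf\mathbb P_x(\Omega_k)\ge\mathbb P_x(Y_\gamma(t)=V)-\eta .$$
For $t>0$, we use here that the $\gamma$-chain almost surely does not move at time $t$. For $t=0$, we use that the initial fast stages end before $u_\epsilon$ with probability tending to one.

Apply (B.1) at the beginning of each of the first $k$ stages. This gives a finite set $B\subseteq G(V)$, independent of $T$, with
$$\limsup\mathbb P_x(\Omega_k,\ X^\epsilon(u_\epsilon)\notin B)\le\eta.$$
Each $y\in B$ is $(\gamma-1)$-regular by Proposition 3.6. By the induction hypothesis, $P^\epsilon(T\epsilon^{1-\gamma};y)\to P_{\gamma-1}(T;y)$. By Proposition 3.6 again, $P_{\gamma-1}(T;y)\to\mu_V$ as $T\to\infty$.

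Use the Markov property at time $u_\epsilon$, and let $\epsilon\to0$, then $T\to\infty$, and then $\eta\to0$. This gives (B.3). ∎

### B.4. Proof of Theorem 4.2

(1) By Lemma B.2, the $\gamma$-chain reaches a $(\gamma+1)$-stable state after finitely many moves and in finite time. The $(\gamma+1)$-well of that state has the law of $Y_{\gamma+1}(0)$. Proposition 3.6 now gives both regularity and the limit.

(2) By Theorem 3.3(1), $J_\gamma=J_{\gamma+1}$ means that the $\gamma$-wells and the $(\gamma+1)$-wells have the same ground sets. In that case $Y_\gamma$ does not move, by Proposition 3.6.

Otherwise there are two possibilities. If some $\gamma$-stable state is not $(\gamma+1)$-stable, then $Y_\gamma$ leaves its well by Lemma B.2. If some $(\gamma+1)$-well contains two $\gamma$-wells of its own ground energy, then $Y_\gamma$ moves between them by Proposition 3.6.

(3) Let $\epsilon\to0$ along a sequence, and let $t_\epsilon\ge0$ be arbitrary. It suffices to show that the norm in (1.1), evaluated at $t_\epsilon$, tends to zero along a subsequence. We may therefore assume that $\epsilon^\gamma t_\epsilon$ has a limit in $[0,\infty]$ for each $\gamma\le\gamma^*$.

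Suppose first that one of these limits is finite. Let $\gamma$ be the least such index, and let $t$ be the limit. Each $P_{\gamma'}(\cdot;x)$ is continuous in total variation, so the terms of (1.1) with index above $\gamma$ tend to zero. By (1), the remaining terms of the approximation telescope to $P_\gamma(t;x)$. By Theorem 4.1, $P^\epsilon(t_\epsilon;x)$ has the same limit.

Suppose now that all the limits are infinite. Then the approximation tends to $P_{\gamma^*+1}(0;x)$. By Theorem 3.3(2), this is a mixture $\sum_\Gamma p_\Gamma\mu_\Gamma$ over non-leaky classes. The corresponding mixture $\bar\pi^\epsilon=\sum_\Gamma p_\Gamma\pi^\epsilon_\Gamma$ of stationary distributions is stationary for $X^\epsilon$. It has the same limit, by Theorem 3.4.

Put $u_\epsilon=\min(t_\epsilon,\epsilon^{-\gamma^*-1/2})$. Theorem 4.1, with $\gamma=\gamma^*+1$ and $t=0$, gives $\|P^\epsilon(u_\epsilon;x)-\bar\pi^\epsilon\|\to0$. The distance to a stationary distribution does not increase with time, so the same holds at $t_\epsilon$. This proves (1.1). ∎
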